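\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newcommand\CO{{\mathcal O}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\fS{{\mathfrak S}}
\newcommand\fL{{\mathfrak L}}
\newcommand\lr{\leq_{LR}}
\newcommand\rk{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Canonical cells and nilpotent orbits in affine types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the symplectic and odd orthogonal groups, we determine the nilpotent orbit
that Lusztig's bijection attaches to an arbitrary dominant alcove. Its Jordan
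type is read off from the coordinates of a point of the alcove by a greedy rule.
This describes the canonical left cells of the affine Weyl groups
$\widetilde B_n$ and $\widetilde C_n$ for every $n$, and gives the support
variety of every indecomposable tilting module for the corresponding quantum
groups.
\end{abstract}

\maketitle

\section{Introduction}

The two-sided Kazhdan--Lusztig cells of an affine Weyl group organize much of
the representation theory of $p$-adic groups and of quantum groups at roots of
unity. Lusztig \cite{L3} proved that they are in bijection with nilpotent
orbits. The construction is indirect, and gives no practical way to find the
orbit of a given element. In type $\widetilde A$ there is a combinatorial rule,
due to Shi \cite{S1} and Lusztig \cite{L1}. Our subject is the types
$\widetilde B_n$ and $\widetilde C_n$.

Let $G$ be a complex simple group with affine Weyl group $W$ and fundamental
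alcove $A_0$. Consider the elements $w\in W$ for which $wA_0$ is dominant. By
Lusztig and Xi \cite{LX}, those in a fixed two-sided cell form a single right
cell, whose inverse is the \emph{canonical left cell}. These cells classify the
thick tensor ideals of quantum tilting modules \cite{O}, and the attached orbits
give the support varieties \cite{Be1}. For a point $u$ of a dominant alcove
$wA_0$, write $\CO(u)$ for the orbit attached to $w$. The problem is to compute
$\CO(u)$ from the coordinates of $u$.

The solution in type $A$ comes from Shi's rule; see \cite{H} for its use with
tilting modules. In the other types, the descriptions we know of are confined
to small rank, beginning with \cite{L2}, or to a few cells at either end of the
cell order. See \cite{S2} for the lowest cell, and \cite{P}, \cite{XZ} for
recent work on the second lowest. The Lusztig--Vogan bijection concerns only
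those $w$ that are minimal in a double coset of the finite Weyl group; see
\cite{R} for $GL(n)$ and \cite{W} for local systems in classical groups.

We solve the problem for
\[
G=Sp(2n,\bC)\quad(\delta=0)\qquad\text{and}\qquad G=SO(2n+1,\bC)\quad(\delta=1).
\]
Put $N=2n+\delta$. For each $j\geq1$, a greedy pass through the coordinates of
$u$ produces an integer $L_j(u)$, and a second pass produces a number
$\epsilon_j(u)\in\{0,1\}$ (Definitions \ref{def:greedy} and \ref{def:test}).

\begin{theorem}[Theorem \ref{thm:main}]
Let $u$ be a generic dominant point and $X\in\CO(u)$. If $j+\delta$ is odd, then
\[
\dim\ker X^j=L_j(u)+\delta-1+\epsilon_j(u).
\]
If $j+\delta$ is even, then $\dim\ker X^j$ is whichever of $L_j(u)+\delta-1$
and $L_j(u)+\delta$ has the parity of $N$.
\end{theorem}

This has the following consequences.
\begin{itemize}
\item The canonical left cells of $\widetilde B_n$ and $\widetilde C_n$ are
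described by explicit linear inequalities, in every rank.
\item The support variety of an indecomposable quantum tilting module of type
$B$ or $C$ can be read off from its highest weight.
\item One can decide from the highest weights when two such modules generate
the same thick tensor ideal.
\end{itemize}
We do not treat type $\widetilde D_n$, nor the elements of $W$ whose alcoves are
not dominant.

\medskip
The proof resembles in outline an argument of Barbasch and Wong \cite{BW}, who determine the
quantization of the ring of functions on a classical nilpotent variety by
trapping it between two bounds. For one bound, they encode the columns of a
Young diagram as strings of coordinates and deform the strings to a
reducibility point. For the other, they pass to a larger orbit $\CO^\#$ in which
adjacent columns have been made equal. The two bounds are compared only on
exterior powers of the standard representation, their diminutive $K$-types.

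Our proof for cells also has two bounds. In Section \ref{sec:lower} we find chains
among the coordinates of $u$ and deform them into strings lying on walls. This
bounds $\dim\ker X^j$ from below. In Section \ref{sec:upper} we equalize the
first $j$ columns of $\CO(u)$, and test the resulting orbit against the traces
of a loop algebra element on exterior powers. This bounds $\dim\ker X^j$ from
above. Section \ref{sec:main} shows that the bounds agree.

Several ideas are borrowed. Unions of chains appear in Greene's theorem
\cite{Gr} and in Shi's rule. Lemma \ref{lem:flat} rests on the flattening map of
Billey and Braden \cite{BB}. Intersections of two Iwahori subalgebras, an
affine form of a construction of Steinberg, have been studied in connection
with cells by Lusztig \cite{L5} and by Finkelberg, Kazhdan and Varshavsky. The
expansion of a determinant over cycles goes back to Tutte \cite{T}.

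\section{Preliminaries}

\subsection{Cells and Nilpotent Orbits}
Let $n\geq2$. The group $W$ is generated by the reflections of $\bR^n$ in the
hyperplanes $u_a\pm u_b\in\bZ$, together with $u_a\in\bZ$ if $\delta=0$, and
$2u_a\in\bZ$ if $\delta=1$. Its type is $\widetilde B_n$ or $\widetilde C_n$
respectively. A point is dominant if $u_1>\dots>u_n>0$.

We specify nilpotent orbits by their columns $c_1\geq c_2\geq\cdots$, and put
\[
d_j(\CO)=c_1+\dots+c_j=\dim\ker X^j\qquad(X\in\CO).
\]
Then $\CO\subseteq\overline{\CO'}$ if and only if $d_j(\CO)\geq d_j(\CO')$ for
all $j$. If $j+\delta$ is even, $X^j$ defines an alternating form, so
\begin{equation}\label{eq:parity}
d_j(\CO)\equiv N\pmod 2 .
\end{equation}

Let $\CO(w)$ be the orbit of $G$ attached to the two-sided cell of $w$. The
identity is maximal for $\lr$ and corresponds to the regular orbit. We use two
known facts.
\begin{itemize}
\item[(C1)] $v\lr w$ if and only if $\CO(v)\subseteq\overline{\CO(w)}$
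\cite[Theorem 4]{Be2}.
\item[(C2)] Let $w_J$ be the longest element of a finite standard parabolic
subgroup $W_J$. The Springer representation of $\CO(w_J)$ is the truncated
induction of the sign character from the image of $W_J$ in the finite Weyl
group \cite{L3}.
\end{itemize}

\subsection{Parabolic Subgroups}
The stabilizer $W_q$ of $q\in\bR^n$ is conjugate to some $W_J$, and we write
$w_q=w_J$. Suppose that the coordinates of $q$ outside $\frac12\bZ$ fall into
classes of sizes $b_1,\dots,b_r$, modulo $\bZ$ and sign. Then
$W_q=H\times\fS_{b_1}\times\dots\times\fS_{b_r}$. We need three cases.
\[
\begin{array}{c|c|l|c}
\delta&H&\text{coordinates in }\tfrac12\bZ&\text{columns}\\ \hline
0&B_a&a\geq0\text{ integers}&2a\\
0&D_a&a\geq1\text{ elements of }\tfrac12+\bZ&2a-1,\ 1\\
1&C_a\times C_{a'}&a\text{ of one kind and }a'\leq a\text{ of the other}&2a+1,\ 2a'
\end{array}
\]
Let $\mu_q$ be the partition of $N$ with the listed columns and two further
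columns of length $b_i$ for each $i$.

\begin{lemma}\label{lem:wq}
$\CO(w_q)$ is the largest orbit whose Jordan type is dominated by $\mu_q$.
\end{lemma}
\begin{proof}
If $r=0$, the truncated induction in (C2) is the Springer representation of the
zero orbit, the minimal orbit, or the orbit with rows
$(2^{2a'},1^{2a-2a'+1})$, respectively. The factors $\fS_{b_i}$ correspond to
induction of orbits, which adds the pairs of columns and then takes the
collapse \cite[Chapters 7 and 10]{CM}. See also \cite{So}.
\end{proof}

\subsection{The Greedy Rule}
For a dominant point $u$, put
\[
P=\{u_1,\dots,u_n\},\qquad U=P\cup(-P),\qquad U_0=U\cup\{0\}.
\]
We call $u$ \emph{generic} if no two elements of $U_0$ differ by an integer.
Every dominant alcove contains generic points. From now on we fix one, and
write $d_j=d_j(\CO(u))$.

A subset of $U$ is \emph{$i$-sparse} if each interval of length one contains at
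most $i$ of its points. A $1$-sparse set is a \emph{chain}. A set $Y$ is
\emph{symmetric} if $Y=-Y$.

\begin{definition}\label{def:greedy}
Fix $j\geq1$. Go through $u_1,u_2,\dots,u_n$ in this order, and keep $u_a$ if
fewer than $j$ of the points already kept lie in $[u_a,u_a+1]$. Let
$g_1>g_2>\cdots$ be the points kept. Define $L=L_j(u)$ to be the largest integer
for which
\[
\{g_1,\dots,g_{\lceil L/2\rceil}\}\cup\{-g_1,\dots,-g_{\lfloor L/2\rfloor}\}
\]
is defined and $j$-sparse. Put $p=\lceil L/2\rceil$ and
$F=\{\pm g_1,\dots,\pm g_p\}$. The points of $P\setminus F$ are called {\bf spare}.
A {\bf block} is a set of $j$ consecutive points of $F$ of diameter less than one.
\end{definition}

Set $g_{p+1}=0$ if only $p$ points were kept. The kept points form a $j$-sparse
set, and by construction
\begin{equation}\label{eq:spare}
\text{if $x>g_{p+1}$ is spare, then $[x,x+1]$ contains exactly $j$ points of $F$.}
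\end{equation}

If $L$ is even, $F$ is $j$-sparse. If $L$ is odd, $F$ is not $j$-sparse, but
becomes so on removing either $g_p$ or $-g_p$. An interval of length one then
contains at most $j+1$ points of $F$. We call it \emph{overfull} if it contains
$j+1$; in that case it contains $\pm g_p$.

\begin{definition}\label{def:test}
The minimum of the empty set is $\infty$, and $B$ ranges over blocks.
\begin{itemize}
\item If $L$ is even, put $z_1=\min_B\max_{y\in B}|y|$ and $x_0=-z_1$.
\item If $L$ is odd, let $z_0$ be the least $z\in F\cap P$ for which $[-z,1-z]$
is overfull, and put $x_0=-z_0$.
\end{itemize}
Continue by
\[
z_{s+1}=\min\{\max B:\ \min B>z_s\},\qquad
x_{s+1}=\min\{x\ \text{spare}:\ x>x_s+1\}.
\]
Find the first true inequality in the list
\begin{equation}\label{eq:list}
z_1>x_0+2,\quad x_1>z_1,\quad z_2>x_1+2,\quad x_2>z_2,\quad\dots
\end{equation}
Put $\epsilon_j(u)=1$ if it has the form $z_{s+1}>x_s+2$, and $\epsilon_j(u)=0$
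if it has the form $x_s>z_s$.
\end{definition}

When $L$ is odd, let $[-z,z]$ be the largest symmetric interval with $z\in F$
inside a given overfull interval. Then $[-z,1-z]$ is overfull, so $z_0\leq z$.
Hence $z_0$ is finite, $z_0<\frac12$, and every overfull interval contains
$\pm z_0$.

\begin{lemma}\label{lem:transversal}
Consecutive finite terms $z_i$ differ by more than one. The set $Y$ obtained
from $F$ by removing all $\pm z_i$ is symmetric and $(j-1)$-sparse.
\end{lemma}
\begin{proof}
If $\min B>z_i$, then $B\cup\{z_i\}$ consists of $j+1$ kept points, so its
diameter exceeds one. This proves the first claim.

Overfull intervals lose the two points $\pm z_0$, so it remains to show that
every block $B$ loses a point. By symmetry, assume that
$\max B=\max_{y\in B}|y|$. Then $\max B$ is at least the first term of the
sequence $(z_i)$. For $L$ even this is the definition. For $L$ odd,
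$[-z_0,z_0]$ would otherwise contain $j+2$ points of $F$. Let $z_i$ be the last
term with $z_i\leq\max B$. Since $z_{i+1}>\max B$, we have $\min B\leq z_i$, and
so $z_i\in B$.
\end{proof}

\section{Chains and the Lower Bound}\label{sec:lower}

\begin{definition}
A chain $Z$ is {\bf good} if $Z=(-R)\sqcup M\sqcup R$, where $R\subseteq P$,
$-R<M<R$ and $M\cap(-M)=\emptyset$, and if moreover, when $R\neq\em␣ptyset$, the gap
between $\max(-R)$ and the next point of $Z$ exceeds two.
\end{definition}

The main result of this section is the following.

\begin{proposition}\label{prop:lower}
Let $Y\subseteq U$ be symmetric and $i$-sparse.
\begin{itemize}
\item[(a)] If $i$ is even, then $d_i\geq|Y|$.
\item[(b)] If $i$ is odd and $\delta=1$, then $d_i\geq|Y|+1$.
\item[(c)] If $i+\delta$ is even and $Z$ is a good chain disjoint from $Y$, then
$d_{i+1}\geq|Y|+|Z|+\delta$.
\end{itemize}
\end{proposition}

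Let $C_v=\sum_{y\leq v}(-1)^{\ell(v)-\ell(y)}P_{y,v}(1)\,y$ be the
Kazhdan--Lusztig basis of the group algebra. The span $\mathcal I_x$ of the
$C_v$ with $v\lr x$ is a two-sided ideal.

Let $W'\subset W$ be a finite reflection subgroup, and let $\mathcal C$ be its
chamber containing $A_0$. We give $W'$ the Coxeter structure defined by
$\mathcal C$. The \emph{position} of $w$ in $W'$ is the element $v\in W'$ with
$wA_0\subset v\,\mathcal C$.

\begin{lemma}\label{lem:flat}
Let $v$ be the position of $w$ in $W'$. If the Kazhdan--Lusztig element
$C^{W'}_v$ of $W'$ lies in $\mathcal I_x$, then $w\lr x$. In particular, if
$W'=W_q$ and $v\lr w_{q'}$ in $W_q$ for a parabolic subgroup
$W_{q'}\subseteq W_q$, then $w\lr w_{q'}$ in $W$. The same holds with a finite
Weyl group in place of $W$.
\end{lemma}
\begin{proof}
Put $y=v^{-1}w$, so that $v'yA_0\subset v'\mathcal C$ for all $v'\in W'$. Let
$r$ be a reflection with $rv'<v'$ in $W'$. Its hyperplane separates
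$\mathcal C$ from $v'\mathcal C$, hence $A_0$ from $v'yA_0$. So $rv'y<v'y$ in
$W$. It follows that $C_v^{W'}y$ equals $w$ plus Bruhat-smaller terms. Thus
$C_w$ occurs in this element of $\mathcal I_x$, which gives $w\lr x$.

For the second claim, conjugate $W_q$ to a standard parabolic subgroup. There
the Kazhdan--Lusztig elements are those of $W$, and $\mathcal I_x$ is stable
under conjugation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
Let $u\in wA_0$, and fix a small $\tau>0$, so that $\tau u\in A_0$. For
$q\in\bR^n$ and $x=\pm u_a$, write $q(x)=\pm q_a$. We choose $q$ so that, along
each chain considered below,
\begin{equation}\label{eq:mono}
x-q(x)\ \text{ is increasing},\qquad \tau x-q(x)\ \text{ is decreasing}.
\end{equation}

List $Y$ in increasing order and group its points by their index modulo $i$.
This gives $i$ chains, permuted by $x\mapsto-x$. None is fixed if $i$ is even.
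Exactly one, say $Y_0$, is fixed if $i$ is odd; this case occurs only for
$\delta=1$.

Take one chain from each of the $\lfloor i/2\rfloor$ exchanged pairs, and let
their sizes be $b_1,b_2,\dots$. On each of these, let $q$ take consecutive
values in a generic class modulo $\bZ$. If $|Y_0|=2a'$, let $q$ take the values
$-a'+\frac12,\dots,a'-\frac12$ on $Y_0$. In (c), write
$M=\{t_1<\dots<t_b\}$ and $R=\{r_1<\dots<r_a\}$, and put
\[
q(t_k)=k-\tfrac b2,\qquad q(r_k)=k+\tfrac b2 .
\]
Along $Z$, the function $q$ increases by one at each step, except for a step of
two just above $-R$. Give the remaining coordinates of $q$ generic values. Then
\eqref{eq:mono} holds.

By \eqref{eq:mono}, the position of $w$ in each $\fS_{b_k}$, and in the group
$C_{a'}$ belonging to $Y_0$, is the longest element. So in (a) and (b) we have
$w\lr w_q$. Now (C1) and Lemma \ref{lem:wq} show that $d_i$ is at least the sum
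of any $i$ columns of $\mu_q$. This proves (a) and (b).

For (c), put $m=a+b$ and $c=\lceil|Z|/2\rceil$. The group $W_q$ contains a
reflection subgroup acting on the $m$ coordinates of $Z$, of type $B_m$ if $b$
is even and $D_m$ if $b$ is odd. Let $v$ be the position of $w$ in it. By
\eqref{eq:mono} and Lemma \ref{lem:hook}, $v$ is $\lr$ the longest element of
the parabolic subgroup $B_c$ or $D_c$.

Suppose that $\delta=0$ or that $b$ is even. Then this subgroup is a factor of
$W_q$. Lemma \ref{lem:flat} gives $w\lr w_{q'}$, where $W_{q'}$ is the product
of the $\fS_{b_k}$ with $B_c$, $D_c$ or $C_c\times C_{a'}$. In each case, $i+1$
columns of $\mu_{q'}$ add up to $|Y|+|Z|+\delta$.

Finally, suppose that $\delta=1$ and $b$ is odd. Take
$W'=D_m\times C_{a'}\times\prod\fS_{b_k}$. By Lemma \ref{lem:blocks}(a), the
Kazhdan--Lusztig element of the position of $w$ in $W'$ lies in the two-sided
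ideal generated by the antisymmetrizer of
$D_c\times C_{a'}\times\prod\fS_{b_k}$. Apply Lemma \ref{lem:blocks}(b) inside
the parabolic subgroup $C_{c+a'}\times\prod\fS_{b_k}$ of $W_q$. It shows that
this antisymmetrizer lies in $\mathcal I_{w_{q'}}$, where
$W_{q'}=\fS_{c+a'}\times\prod\fS_{b_k}$. Hence $w\lr w_{q'}$, and
\[
d_{i+1}\geq 2(c+a')+2\textstyle\sum_k b_k=|Y|+|Z|+1. \qed
\]

\section{Exterior Powers and the Upper Bound}\label{sec:upper}

The \emph{cost} of an unordered pair $e=\{x,y\}$ of elements of $U_0$ is
\[
\kappa(e)=\max(0,\lfloor x+y\rfloor+1).
\]

\begin{definition}
A {\bf graph} is a multiset $\Gamma$ of such pairs, loops allowed, in which
$\deg x=\deg(-x)\leq2$ for all $x$, and $\deg0\in\{0,2\}$. Write $|\Gamma|$ for
its number of edges and $\kappa(\Gamma)$ for its total cost. Join $x$ to $-x$ by
a dotted edge whenever $\deg x=1$. The edges then fall into disjoint cycles. We
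call $\Gamma$ {\bf even} if, on each cycle, the sum of $1+\delta\kappa(e)$ over
the edges $e$ of $\Gamma$ is even.
\end{definition}

A double edge is an even cycle. The main result of this section is the
following.

\begin{proposition}\label{prop:upper}
If $\Gamma$ is an even graph, then $N-d_j\geq|\Gamma|-j\kappa(\Gamma)$ for all
$j\geq1$.
\end{proposition}

\subsection{A Loop Algebra}
Let $V$ have a basis $e_x$, $x\in U_0$. Give it the symmetric form whose matrix
$\Theta$ has $\Theta_{x,-x}=1$ and all other entries zero. Let
\[
\fL=\{\xi\in\mathfrak{sl}(V)((t)):\ \xi^*((-1)^\delta t)=-\xi(t)\}.
\]
This is the loop algebra of type $B_n^{(1)}$ if $\delta=0$, and $A_{2n}^{(2)}$
if $\delta=1$. In both cases its Weyl group is $W$, with the walls described
above.

For $q\in\bR^n$, put $q(0)=0$. Say that $t^m$ times the matrix unit
$e_y\mapsto e_x$ has \emph{$q$-degree} $m+q(x)-q(y)$. The elements of $\fL$ whose
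terms have $q$-degree $\geq0$ form the parahoric subalgebra $\fL_{q,\geq0}$. Its
annihilator, for the constant term of the trace form, is $\fL_{q,>0}$.

\begin{lemma}\label{lem:ss}
Let $u\in wA_0$ and $w\lr w_q$. Then every
$\xi\in\fL_{\tau u,>0}\cap\fL_{u,>0}$ is conjugate under the loop group to an
element of $\fL_{q,>0}$.
\end{lemma}
\begin{proof}
We may assume that $q\in\overline{A_0}$. Let $I\subseteq P_q$ be the Iwahori and
parahoric subgroups. Kazhdan--Lusztig elements correspond to intersection
complexes on the Kac--Moody flag variety, and their structure constants are
nonnegative. So the relation $w\lr w_q$ implies that a shift of the intersection
complex $IC_w$ is a summand of $R\pi_*\bC_{\mathcal Y}$, for some smooth
projective variety
\[
\mathcal Y=P_{s_1}\times^I\dots\times^IP_{s_k}\times^IP_q\times^I
P_{s_{k+1}}\times^I\dots\times^IP_{s_l}/I
\]
with its multiplication map $\pi$.

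Embed the flag variety in $\mathbb P(E)$, where $E$ is an integrable module of
regular highest weight \cite{K}. The image of $\pi$ lies in $\mathbb P(E')$ for
a finite-dimensional subspace $E'$. Let $v_w$ span the line corresponding to
$wI$. The action gives an injection $\fL/\fL_{u,\geq0}\to E/\bC v_w$. The
functional on $\fL$ defined by $\xi$ kills $\fL_{u,\geq0}$. It therefore extends
to $E/\bC v_w$, and defines a covector $\eta$ on $\mathbb P(E')$ at $[v_w]$.

The functional also kills the Lie algebra $\fL_{\tau u,\geq0}$ of $I$. So $\eta$
is conormal to the cell $IwI/I$, and lies in the singular support of $IC_w$,
hence in that of $R\pi_*\bC_{\mathcal Y}$. By \cite[Proposition 5.4.4]{KS},
there is a point $y\in\mathcal Y$ over $[v_w]$ with $\eta\circ d\pi_y=0$.

Let $g$ be the product of the first $k$ coordinates of $y$. Varying the
coordinate in $P_q$ shows that $\xi$ annihilates
$\operatorname{Ad}(g)\fL_{q,\geq0}$. Thus
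$\xi\in\operatorname{Ad}(g)\fL_{q,>0}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Put $d=d_j$. We first replace $\CO(u)$ by a larger orbit $\CO^\#=\CO(w_q)$. To
\emph{equalize} a list of columns is to replace it by a list with the same length
and sum whose entries differ by at most one. There are three cases.
\begin{itemize}
\item[(i)] If $j$ and $d$ are even, equalize $c_1,\dots,c_j$. The result
consists of pairs $b_k,b_k$. Take $H$ trivial.
\item[(ii)] If $j$ is odd, equalize $c_1,\dots,c_j$. The result consists of
pairs $b_k,b_k$ and one entry $c\equiv d\pmod2$. For $\delta=0$, take $H=B_a$ if
$c=2a$, and $H=D_a$ if $c=2a-1$. For $\delta=1$ we have $c=2a+1$ by
\eqref{eq:parity}; take $H=C_a$, with $a$ integer coordinates.
\item[(iii)] If $j$ is even and $d$ is odd, then $\delta=1$ and $c_j=2a'$ is
even, by \eqref{eq:parity}. Equalize $c_1,\dots,c_{j-1}$, obtaining pairs
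$b_k,b_k$ and one entry $2a+1\geq2a'$. Take $H=C_a\times C_{a'}$, with $a$ integer
coordinates.
\end{itemize}
Choose $q$ with these $H$ and $b_k$, and with generic remaining coordinates. The
columns of $\mu_q$ are the $j$ numbers just obtained, followed by $N-d$ ones. (If
one of the $j$ numbers is zero, then $d=N$.) The columns of $\CO(u)$ dominate
this list. By Lemma \ref{lem:wq} and (C1), $w\lr w_q$.

Next we construct $\xi$. Choose a number $\gamma_e$ for each distinct edge
$e=\{x,y\}$ of $\Gamma$, and put
\[
\omega_{xy}=\gamma_et^{\kappa(e)},\qquad
\omega_{yx}=(-1)^{1+\delta\kappa(e)}\gamma_et^{\kappa(e)}.
\]
All other entries of $\omega$ are zero. The definition is consistent for loops
because $\Gamma$ is even. Let $\xi=\Theta\omega$. The entry $\omega_{xy}$ gives a
term of $u$-degree $\kappa(e)-x-y$ and of $\tau u$-degree $\kappa(e)-\tau(x+y)$,
and both are positive. After subtracting a scalar matrix in $t\bC[t]$ we get an
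element of $\fL$, and such scalars have positive degree at every point. By Lemma
\ref{lem:ss}, $\xi$ is conjugate to a matrix all of whose terms have positive
$q$-degree.

We now compare two computations of the trace of $\xi$ on $\bigwedge^mV$, where
$m=|\Gamma|$. Consider the monomial $\prod_{e\in\Gamma}\gamma_e$ in
$\det(1+\xi)=\pm\det(\Theta+\omega)$. Its terms correspond to the ways of
orienting the cycles of $\Gamma$, with the dotted edges and the unused vertices
accounted for by $\Theta$. Reversing a cycle multiplies a term by
$\prod(-1)^{1+\delta\kappa(e)}=1$. So the terms do not cancel. For generic
$\gamma_e$, the coefficient of $t^{\kappa(\Gamma)}$ in the trace on
$\bigwedge^mV$ is therefore nonzero.

On the other hand, take the conjugate of $\xi$ with positive $q$-degrees.
Rescale the basis by powers of $t$, so that the $2n+1$ numbers $q(x)$ are
replaced by their fractional parts. Every entry then lies in $\bC[[t]]$, and is
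divisible by $t$ unless it strictly raises the fractional part. Consider a term
of a principal $m\times m$ minor. If it uses $h$ indices with the same
fractional part, then it contains at least $h$ entries divisible by $t$. So a
term contributing to $t^{\kappa(\Gamma)}$ uses at most $\kappa(\Gamma)$ indices
from each class. If $j$ of the classes contain $\Sigma$ indices in total, we get
\[
m\leq j\kappa(\Gamma)+2n+1-\Sigma .
\]

The pairs $b_k,b_k$ give pairs of classes of those sizes. The class of $0$ has
$2a+1$ elements for $B_a$ or $C_a$. The class of $\frac12$ has $2a$ elements for
$D_a$, and $2a'$ for $C_{a'}$. Thus we may take $\Sigma=d+1-\delta$, except in
case (i) with $\delta=0$, where $\Sigma=d$. In that case $m$, $j$ and $d$ are all
even, so the bound improves by one. In every case
$m-j\kappa(\Gamma)\leq N-d$. \qed

\subsection{Clusters}
A \emph{segment} is a nonempty set $T=\{t_1<\dots<t_h\}$ of consecutive points
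of $U_0$. Let $\Gamma(T)$ consist of the edges
\[
\{t_1,-t_2\},\ \dots,\ \{t_{h-1},-t_h\},\ \{t_h,-t_1\}.
\]
It has $h$ edges. Only the last has nonzero cost, namely
$\lfloor t_h-t_1\rfloor+1$.

A \emph{cluster} is a list of segments $T_1,\dots,T_r$ such that
\begin{itemize}
\item $0\in T_1$ and $-\min T_1\leq\max T_1$;
\item for $i\geq2$, the segment $T_i$ lies in $P$ and is disjoint from $-T_1$;
\item $T_i$ meets $T_{i'}$ if and only if $|i-i'|\leq1$.
\end{itemize}

\begin{lemma}\label{lem:cluster}
For a cluster, $\Gamma=\sum_i\Gamma(T_i)$ is a graph in which all cycles but at
most one are double edges. Hence it is even if and only if
$|\Gamma|+\delta\kappa(\Gamma)$ is even.
\end{lemma}
\begin{proof}
The degree of $x$ is the number of occurrences of $x$ and $-x$ in the $T_i$,
with $0$ counted twice. So $\Gamma$ is a graph. We use induction on $r$.

For $r=1$, put $y=-\min T_1$. The edges coming from consecutive points of
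$[-y,y]$ occur in equal pairs. The others, together with the dotted edges, form
one cycle through $y$.

For the inductive step, let $y'$ and $y$ be the least and greatest points of
$T_{r-1}\cap T_r$. The points of this intersection have degree one in
$\sum_{i<r}\Gamma(T_i)$. So the exceptional cycle of that graph contains the path
$-y',y',\dots,-y,y$, in which dotted and ordinary edges alternate. The single
cycle of $\Gamma(T_r)$ contains the same path. In the sum, the dotted edges of
this path disappear and its ordinary edges become double. The two complementary
paths join to form one cycle.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $u$ be a generic dominant point, let $j\geq1$, and put $L=L_j(u)$.
\begin{itemize}
\item[(a)] If $j+\delta$ is even, then $d_j(\CO(u))=2\lfloor L/2\rfloor+\delta$.
\item[(b)] If $j+\delta$ is odd, then $d_j(\CO(u))=L+\delta-1+\epsilon_j(u)$.
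\end{itemize}
\end{theorem}

\subsection{The Lower Bound}
The set $\{\pm g_1,\dots,\pm g_{\lfloor L/2\rfloor}\}$ is symmetric and
$j$-sparse. So Proposition \ref{prop:lower}(a),(b) gives the lower bound in (a).

For (b), apply Proposition \ref{prop:lower}(c) to the set $Y$ of Lemma
\ref{lem:transversal}. Below, the $z_i$ range over the finite terms of the
sequence.

If $\epsilon_j(u)=1$, let $z_{s+1}>x_s+2$ be the first true inequality in
\eqref{eq:list}. Put
\[
Z=\{-z_i:i>s\}\cup\{-x_s,\dots,-x_1\}\cup\{z_i:\text{all }i\}.
\]
The least $z_i$ is $-x_0$, so $Z$ is a chain. It is good, with $R=\{z_i:i>s\}$,
because the $x_i$ with $i\geq1$ are spare. It is disjoint from $Y$, and
$|Y|+|Z|=L$. Hence $d_j\geq L+\delta$.

Now let $\epsilon_j(u)=0$. If $L$ is odd, take $Z=\{\pm z_i:i\geq1\}$, which is
good since $z_1>1$. If $L$ is even and $z_1>\frac12$, take
$Z=\{z_1\}\cup\{\pm z_i:i\geq2\}$, which is good since $z_1+z_2>2$. In both cases
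$|Y|+|Z|=L-1$, so $d_j\geq L+\delta-1$.

The remaining case is that $L$ is even and $z_1<\frac12$. Then $[-z_1,z_1]$
contains exactly $j$ points of $F$. So $j$ is even and $\delta=1$, and
Proposition \ref{prop:lower}(a) for $F$ gives $d_j\geq L$.

\subsection{The Inequality $d_j\leq L+\delta$}\label{sec:first}
We identify an interval with the segment of $U_0$ that it contains. For real
$e$, let $\nu(e)$ be the least spare point greater than $e$.

For $e\geq g_{p+1}$, the \emph{tail from $e$} is the list of intervals
$[x,x+1]$, where $x=\nu(e)$ at first and $x$ is then repeatedly replaced by
$\nu(x+1)$. These intervals are disjoint and cover the spare points greater
than $e$. By \eqref{eq:spare}, each contains $j$ points of $F$. For each interval
$I$ of a tail, we add two copies of $\Gamma(I)$ to the graph. This adds only
double edges.

If $L$ is even and $g_{p+1}=0$, the tail from $0$ gives an even graph with
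$|\Gamma|-j\kappa(\Gamma)=2(n-p)=2n-L$. Proposition \ref{prop:upper} gives the
inequality.

In all other cases there is an interval $I_1=[-e_0,e_1]$ such that
\[
e_0,e_1\in P,\qquad g_{p+1}\leq e_0\leq e_1,\qquad e_0+e_1<1,
\]
and $I_1$ contains $j$ points of $F$ if $L$ is even, and $j+1$ if $L$ is odd. For
$L$ odd, shrink an overfull interval. For $L$ even, some interval of length one
contains $g_{p+1}$ and $j$ points of $F$. One of these is negative, because the
kept points are $j$-sparse, so the interval contains $-g_{p+1}$ as well. In
either case, reflect if necessary.

For $i=2,3,\dots$, as long as $\nu(e_{i-2})\leq e_{i-1}$, put
$e_i=\nu(e_{i-2})+1$ and $I_i=[e_i-1,e_i]$. This produces a cluster
$I_1,\dots,I_r$. Add the tail from $e_r$, and call the resulting graph $\Gamma$.

Each spare point $x$ is counted exactly twice. If $x\leq e_0$, both $x$ and $-x$
lie in $I_1$. If $e_{i-1}<x\leq e_i$, then $i<r$ and $x$ lies in $I_i$ and
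$I_{i+1}$. Otherwise $x$ lies in the tail. Each interval has cost one and
contains $j$ points of $F$, with one more in $I_1$ if $L$ is odd. Counting also
the point $0$, we find
\begin{equation}\label{eq:count}
|\Gamma|-j\kappa(\Gamma)=2n+1-L .
\end{equation}

If $\Gamma$ is not even, delete $-e_0$ from the first segment. This removes one
edge and preserves the cost, so by Lemma \ref{lem:cluster} the new graph is even.
In either case Proposition \ref{prop:upper} gives $d_j\leq L+\delta$. Together
with \eqref{eq:parity}, this proves (a). It also proves (b) when
$\epsilon_j(u)=1$.

\subsection{The Case $\epsilon_j(u)=0$}
Let $j+\delta$ be odd. It suffices to construct a cluster with a tail that
satisfies \eqref{eq:count} and
\begin{equation}\label{eq:kappa}
\kappa(\Gamma)\equiv L+1\pmod2 .
\end{equation}
Indeed, $|\Gamma|+\delta\kappa(\Gamma)=(j+\delta)\kappa(\Gamma)+2n+1-L$ is then
even. So $\Gamma$ is even, and Proposition \ref{prop:upper} gives
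$d_j\leq L+\delta-1$.

If $L$ is even and $z_1<\frac12$, use the construction of Section
\ref{sec:first} with $I_1=[-z_1,z_1]$. Then $r=1$, so $\kappa(\Gamma)$ is odd, as
required. We exclude this case from now on.

Let $x_s>z_s$ be the first true inequality in \eqref{eq:list}, and put
\[
J_{2i}=[x_i,x_i+1],\qquad J_{2i-1}=[z_i-1,z_i].
\]
If $L$ is odd, we use $J_0,J_1,\dots,J_{2s-1}$. If $L$ is even, then $J_0=-J_1$,
and we use $J_1,\dots,J_{2s-1}$. In both cases we add the tail from $z_s$.

\smallskip
\noindent\emph{Points of $F$.} We claim that $x_0+1\geq g_{p+1}$. For $L$ odd,
$x_0+1>z_0\geq g_p$. For $L$ even, $\frac12<z_1<1$, and $J_1$ contains a block.
If $g_{p+1}>0$, this block has a negative point, since otherwise $(0,1)$ would
contain $j+1$ kept points. Hence $1-z_1\geq g_p$, and the claim follows. By
\eqref{eq:spare} and the definition of the $z_i$, every interval used contains
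$j$ points of $F$, except that $J_0$ contains $j+1$.

\smallskip
\noindent\emph{The cluster.} The earlier inequalities in \eqref{eq:list} fail.
Together with Lemma \ref{lem:transversal}, this gives
\[
z_i-1<x_i<z_i\quad(1\leq i<s),\qquad
z_{i+1}-1<x_i+1<z_{i+1}\quad(0\leq i<s).
\]
So consecutive intervals overlap, and the others are disjoint. The first interval
used contains $0$, and the later ones avoid its reflection. The intervals
$J_{2i-1}$ and $J_{2i}$ share the point $x_i$.

If two used intervals $J_{2i}$ and $J_{2i+1}$ share no point of $U_0$, replace
them by their union. It has length less than two, and it contains more points of
$F$ than an interval of length one can. So its cost is two, and the replacement
changes neither the number of edges nor the total cost. We obtain a cluster of
cost $2s$ if $L$ is odd, and $2s-1$ if $L$ is even. This gives \eqref{eq:kappa}.

\smallskip
\noindent\emph{Spare points.} A spare point $x>z_s$ is counted twice in the tail.
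Let $x<z_s$ be spare. Since $x<x_s$, it lies in exactly one of
$J_0,J_2,\dots,J_{2s-2}$. For $L$ even, $x\in J_0$ means $-x\in J_1$. This counts
$x$ once.

It is counted exactly once more. If $x$ is less than the first term of $(z_i)$,
then $-x\in J_0$ for $L$ odd, and $x\in J_1$ for $L$ even. Otherwise
$z_i<x<z_{i+1}$ for some $i<s$. By \eqref{eq:spare} there is a block in
$[x,x+1]$, so $z_{i+1}<x+1$ and $x\in J_{2i+1}$.

Thus \eqref{eq:count} holds, and the theorem is proved. \qed

\begin{corollary}\label{cor:tilting}
Two dominant alcoves lie in the same two-sided cell, equivalently in the same
canonical right cell, if and only if Theorem \ref{thm:main} assigns them the same
numbers for $1\leq j\leq N$.

Let $\ell>2n$ be odd. Let $T(\lambda)$ be an indecomposable tilting module for
Lusztig's quantum group of type $C_n$ or $B_n$ at a primitive $\ell$-th root of
unity. Let $u$ be a generic point of the alcove whose lower closure contains
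$(\lambda+\rho)/\ell$. Then the support variety of $T(\lambda)$ is the closure of
the orbit given by Theorem \ref{thm:main}. Two such modules generate the same
thick tensor ideal if and only if these orbits agree.
\end{corollary}
\begin{proof}
The first statement follows from \cite{L3} and \cite{LX}. By \cite{O}, two such
modules generate the same thick tensor ideal exactly when their alcoves lie in
the same cell. By \cite{Be1}, the support variety is then $\overline{\CO(u)}$.
\end{proof}

\begin{example}
Let $G=Sp(6,\bC)$ and $u=(y,0.7,0.6)$, with $y>2$ generic. For $j=2$ we have
$L=6$, so $d_2=6$. For $j=1$ the points kept are $y$ and $0.7$, and $L=4$. Here
$z_1=0.7$, $z_2=y$, $x_1=0.6$ and $x_2=\infty$.

If $y>2.6$, the chain $\{-y,-0.6,0.7,y\}$ is good. Then $d_1=4$, and $\CO(u)$ has
rows $(2,2,1,1)$. If $y<2.6$, the cluster $\{0,0.6,0.7\},\{0.6,0.7,y\}$ gives an
even graph with six edges and cost three. Then $d_1=3$, and $\CO(u)$ has rows
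$(2,2,2)$. The two cells are separated here by the wall $u_1-u_3=2$. In type $A$,
only walls of levels $0$ and $1$ are needed to separate canonical cells.
\end{example}

\appendix
\section{Two Lemmas on Finite Weyl Groups}

Consider the Weyl group of type $B_m$ or $D_m$, and put $\theta=0$ or $\theta=1$
respectively. Let $\omega_c$ be the longest element of the standard parabolic
subgroup of the same type and rank $c$, where $\theta\leq c\leq m$.

We use the following facts from \cite{BV1}, \cite{BV2}, \cite{L4} and \cite{Ge}.
Two-sided cells correspond to special orbits in $\mathfrak{so}(2m+1-\theta)$, and
$\lr$ corresponds to the closure order. The longest element of a parabolic
subgroup corresponds to its Richardson orbit. Multiplication by $w_0$ reverses
the order and induces Spaltenstein duality.

The orbit of $\omega_c$ is the hook with first row $2(m-c)+1$. Its dual is the
hook with first row $2(c-\theta)+1$. Hence
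\begin{equation}\label{eq:dual}
\omega_cw_0\sim_{LR}\omega_{m-c+\theta}.
\end{equation}
For regular vectors $\alpha,\beta\in\bR^m$, let $v(\alpha,\beta)$ be the relative
position of their chambers. Then $v(\alpha,-\beta)=v(\alpha,\beta)w_0$.

\begin{lemma}\label{lem:hook}
Let $m=a+b$ with $b\equiv\theta\pmod2$. Suppose that the sequence
\[
-\alpha_m,\ \dots,\ -\alpha_{b+1},\ \alpha_1,\ \dots,\ \alpha_m
\]
is decreasing, and that the corresponding sequence for $\beta$ is increasing.
Then $v(\alpha,\beta)\lr\omega_{a+\lceil b/2\rceil}$.
\end{lemma}
\begin{proof}
Put $c=\lceil b/2\rceil$. Let $\alpha',\beta'$ consist of the first $b$
coordinates. The last $a$ coordinates of $\alpha$ and $-\beta$ have the same signs
and the same order, and they exceed the others in absolute value. So
$v(\alpha,-\beta)$ lies in the standard parabolic subgroup of rank $b$, where it
equals $v(\alpha',-\beta')$. If $b\leq1$, it is the identity, and the lemma
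follows.

Let $b\geq2$. Every reflection of $\fS_b$ separates $\alpha'$ from $\beta'$. By
Lemma \ref{lem:flat}, $v(\alpha',\beta')$ is $\lr$ the longest element of $\fS_b$.
The Richardson orbit of $GL(b)$ has rows $(3,2^{b-2},1,1)$ in type $B$, and
$(2^{b-1},1,1)$ in type $D$. It has $b+1$ rows, as does the hook of $\omega_c$.
So $v(\alpha',\beta')\lr\omega_c$.

Since $b-c+\theta=c$, equation \eqref{eq:dual} in rank $b$ gives
$\omega_c\lr v(\alpha',-\beta')$. This relation persists in rank $m$. Multiplying
by $w_0$ and using \eqref{eq:dual} in rank $m$ gives
$v(\alpha,\beta)\lr\omega_{m-c+\theta}=\omega_{a+c}$.
\end{proof}

For a finite Weyl group, $\mathcal I_x$ is the sum of the matrix blocks of the
irreducible representations whose family is $\lr x$. We label these by
bipartitions, so that the sign character of $B_m$ is $(\emptyset,(1^m))$. Two of
them lie in the same family exactly when their symbols have the same entries
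\cite[Chapter 4]{L4}, apart from the split representations of $D_m$, each of
which forms its own family.

\begin{lemma}\label{lem:blocks}
\mbox{}
\begin{itemize}
\item[(a)] In $\bQ[D_m]$, the ideal $\mathcal I_{\omega_c}$ is generated by the
antisymmetrizer of $D_c$.
\item[(b)] Let $k=c+a'$, and let $x$ be the longest element of $\fS_k\subset B_k$.
Then the antisymmetrizer of $D_c\times B_{a'}$ lies in
$\mathcal I_x\subset\bQ[B_k]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The larger of the numbers of parts of the two partitions is the length of
each row of the reduced symbol. It is therefore constant on a family, and it
equals half the number of rows of the special orbit. In a family
$\lr\omega_c$ it is at least $c$. By the branching rule, each member of such a
family contains the sign character of $D_c$.

(b) The constituents of the representation induced from the sign character are
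$((1^c),(1^{a'}))$ and certain $(\emptyset,(2^{k_2},1^{k_1-k_2}))$ with
$k_1+k_2=k$. The symbol of the latter has rows
\[
\{0,\dots,k_1\},\qquad\{1,\dots,k_1+1\}\setminus\{k_1-k_2+1\}.
\]
These are also the entries of the symbol of $((1^{k_2}),(1^{k_1}))$. So every
constituent is in the family of a representation containing the sign character
of $\fS_k$. The element $C_x$ acts nontrivially on that representation, so the
blocks of the whole family lie in $\mathcal I_x$.
\end{proof}

\end{document}
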